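\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent\hspace{2em}{\it Proof: }}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Capacity with Distributed Side Information\\ - The Value of the Future}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the receivers know the channel state, causal and non-causal side information are known to give the same capacity in every single-hop network whose transmitters all see the same state. We show that this condition on the transmitters is also necessary. For every other distribution of side information, there are interference channels on which non-causal knowledge adds an arbitrarily large number of bits. With $K$ users it can multiply the sum capacity by a factor arbitrarily close to $K$, and never by more. We then measure the advantage in two random access models, where each transmitter privately gains access to each slot with probability $p$. The capacity for computing the sum of $K$ messages is $p$ with non-causal knowledge and $(1+o(1))\ln\frac{1}{1-p}/\ln K$ with causal knowledge. A lookahead of order $\log K$ is necessary and sufficient for a non-vanishing rate. A related interference channel has $Kp/2$ degrees of freedom with non-causal knowledge and only $\Theta(K/\log K)$ with causal knowledge. All converses hold for arbitrary codes.
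\end{abstract}

\section{Introduction}
Shannon \cite{Shannon} found the capacity of a channel whose state is known causally to the transmitter. Gel'fand and Pinsker \cite{GP}, following Kuznetsov and Tsybakov \cite{KT}, solved the non-causal case. Jafar \cite{Jafar} related the two through one principle: future states do not help a transmitter whose side information is also known to the receiver. He proved it for the single user channel, the multiple access channel with independent side information, and the degraded relay channel. He also deduced that, for a single user, the advantage of non-causal knowledge is at most $H(S_T|S_R)$, the entropy of the transmitter's side information given the receiver's.

Later work has supported this principle. Como and Y\"uksel \cite{CY} showed that Shannon strategies are optimal on the multiple access channel with an informed receiver, even when the transmitters see correlated parts of the state. Most recently, Lapidoth, Ni and Wang \cite{LNW} proved the equivalence for every single-hop network, including the general broadcast and interference channels, when all nodes see the same state. Their proof reorders the channel uses according to the state. This is possible only because every transmitter can compute the same reordering.

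In a network, however, each transmitter usually knows only its own conditions, such as whether it may use the current slot. We keep the assumption that the receivers know everything, and ask the following questions.
\begin{enumerate}
\item {\it Equivalence:} For which distributions of side information is the future always useless?
\item {\it Largest advantage:} When the future helps, by how much can it multiply the capacity?
\item {\it Random access:} What is it worth to a transmitter to know its access times in advance?
\item {\it Lookahead:} How far in advance must it know them?
\end{enumerate}
Theorem \ref{th:dich} answers the first question. The equivalence holds for all channels if and only if all transmitters have the same side information. In every other case the gap is unbounded, so the bound $H(S_T|S_R)$ has no counterpart for interference channels. Theorem \ref{th:K} shows that the answer to the second question is exactly $K$. Theorems \ref{th:sum} and \ref{th:ic} answer the last two questions for computation and for communication, respectively.

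Reliable computation of sums goes back to K\"orner and Marton \cite{KM} and Nazer and Gastpar \cite{NG}. The model closest to that of Theorem \ref{th:sum} is the two-user erasure channel of Khisti, Hern and Narayanan \cite{KHN}, where the transmitters have no state information or only delayed state information. Schemes for many users under fading rely on global channel knowledge \cite{JWG}, or select a group of strong transmitters in each slot \cite{JJ}. We are not aware of an earlier converse that isolates the cost of causality in these problems.

Our coding schemes combine known ideas: solving for a prescribed syndrome on the usable positions \cite{KT}, using one linear code at all transmitters \cite{KM,NG}, and repeating a symbol while the interfering link stays fixed \cite{BIA,NGJV}. The main work is in the converses. Those of Theorems \ref{th:sum} and \ref{th:ic} rest on one observation. Under a causality constraint, the users who are blocked in a slot form a random sample of all users, independent of what they have sent so far. This relates a network of $m$ users to one of about $(1-p)m$ users, and the resulting inequalities telescope over all network sizes.

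\section{Background and Channel Model}
The state $(S_0(t),S_1(t),\ldots,S_K(t))$ has a finite alphabet and is i.i.d.\ over time $t$. Its components may be correlated. Transmitter $k$ has an independent uniform message $M_k$ for receiver $k$, and observes $S_k$. The channel is memoryless given the state. \emph{Every receiver knows the entire state sequence}, which we denote by $S$. No transmitter observes $S_0$.

With lookahead $d$, the input $X_k(t)$ is a function of $M_k$ and of $S_k(1),\ldots,S_k(\min\{t+d,n\})$, where $n$ is the block length. Thus $d=0$ is the causal case and $d=\infty$ is the non-causal case. We write $C(d)$ for the sum capacity under vanishing average error probability. For this criterion there is no loss in assuming deterministic encoders. Logarithms are to base 2 unless stated otherwise, $[K]=\{1,\ldots,K\}$, and $\epsilon_n\to0$ denotes the term from Fano's inequality.

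We use two standard facts. The first is the telescoping form of Csisz\'ar's sum identity \cite{EK}. With $T_t=(V^{t-1},Z_{t+1}^n)$,
\begin{equation}\label{eq:tel}
H(V^n|\Theta)-H(Z^n|\Theta)=\sum_{t=1}^n\big[H(V_t|T_t,\Theta)-H(Z_t|T_t,\Theta)\big].
\end{equation}
The second follows by conditioning on $(X',T')$. If $(X',T')$ is independent of $(X,T)$, then
\begin{equation}\label{eq:drop}
H(X+X'\,|\,T+T')\ge H(X|T).
\end{equation}

\section{When Causal and Non-causal Side Information Are Equivalent}
Call the side information \emph{common} if $H(S_j|S_k)=0$ for all $j,k\in[K]$.

\begin{theorem}\label{th:dich}
Fix $K\ge2$ and a distribution of $(S_1,\ldots,S_K)$.
\begin{itemize}
\item[(a)] If the side information is common, the causal and non-causal capacity regions coincide for every channel.
\item[(b)] Otherwise, $C(\infty)-C(0)$ is unbounded over finite interference channels with this side information.
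\end{itemize}
\end{theorem}

Part (a) is due to \cite[Theorem 1]{LNW}. That theorem states that the two regions coincide on any finite single-hop memoryless network with an ergodic state known to all transmitters and receivers. Apply it with state $S_1$ and outputs $(Y_k,S_0)$. We prove part (b).

\medskip
\proof Relabel the users so that $H(S_2|S_1)>0$. There are then a value $s^*$ of positive probability and a binary function $b$ such that
\[
\theta=\min_{v\in\{0,1\}}\Pr[b(S_2)=v\,|\,S_1=s^*]>0.
\]
Let $S_0$ be Bernoulli$(\theta)$ and independent of the other states. Put $\rho=\theta\Pr[S_1=s^*]$, and fix $m\ge2$ with $(1-\rho)^m\le1/4$. For a prime power $q\ge2^m$, choose distinct elements $\omega_u\in\F_q$, indexed by $u\in\{0,1\}^m$.

Transmitter 1 sends an index $i\in[m]$ and a pair $x=(x',x'')\in\F_q^2$. Transmitter 2 sends $a\in\{0,1\}^m$ and $y\in\F_q$. Let $u$ be the vector $a$ with its $i$th coordinate overwritten by $b(S_2)$. The outputs are
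\[
Y_1=\begin{cases}x,& S_0=1\text{ and }S_1=s^*,\\ \text{erasure},&\text{otherwise},\end{cases}
\qquad\qquad Y_2=y+x'+\omega_ux''.
\]
All other inputs have no effect and all other outputs are constant. We may therefore drop $S_3,\ldots,S_K$ from the analysis.

\smallskip
[Non-causal achievability] Use blocks of $m$ slots. Transmitter 1 repeats $x$ while $i$ runs through $1,\ldots,m$. Transmitter 2 sets $a$ equal to the list of the $m$ values of $b(S_2)$ in the block. Then $u=a$ in every slot, so the interference at receiver 2 is constant over the block. With $y=0$ in the first slot, receiver 2 recovers the other $m-1$ symbols. Receiver 1 sees $x$ with probability at least $3/4$, and an erasure code across blocks gives it rate $\frac{3}{2m}\log q$. Hence
\[
C(\infty)\ge\Big(1+\frac1{2m}\Big)\log q.
\]

[Causal converse] Put $V_t=x'(t)+\omega_{u(t)}x''(t)$, $Z_t=Y_1(t)$ and $\Theta=(M_2,S)$. Fano's inequality gives
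\[
nR_1\le H(Z^n|\Theta)+n\epsilon_n,\qquad nR_2\le n\log q-H(V^n|\Theta)+n\epsilon_n.
\]
We bound the $t$th term of (\ref{eq:tel}). Let $\Theta_t$ be $\Theta$ without $S_0(t)$ and without $S_2(t),\ldots,S_2(n)$. By causality, $(x(t),i(t),T_t)$ is independent of these omitted variables given $\Theta_t$. Fix a value of $\Theta_t$.

If $S_1(t)\ne s^*$, then $Z_t$ is an erasure and the term is nonnegative. Suppose $S_1(t)=s^*$. Averaging over $S_0(t)$ gives $H(Z_t|T_t,\Theta)=\theta H(x(t)|T_t)$.

Next, fix $i(t)$ and take two values of $S_2(t)$ on which $b$ differs. They give different vectors $u(t)$, so the two corresponding versions of $V_t$ together determine $x(t)$. Their conditional entropies therefore add up to at least that of $x(t)$. Each value of $b$ has probability at least $\theta$, so
\[
H(V_t|T_t,\Theta)\ge\theta H(x(t)|T_t,i(t))\ge\theta H(x(t)|T_t)-\log m.
\]
Every term of (\ref{eq:tel}) is thus at least $-\log m$, and $C(0)\le\log q+\log m$. It follows that
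\[
C(\infty)-C(0)\ge\frac{1}{2m}\log q-\log m.
\]
Since $m$ does not depend on $q$, the right side is unbounded.\hfill\QED

\medskip
In particular, the gap is unbounded even when one transmitter sees a single binary state and the other sees nothing.

\section{The Largest Advantage of Non-causal Side Information}
\begin{theorem}\label{th:K}
Every finite $K$-user interference channel satisfies $C(\infty)\le K\,C(0)$. For every $K\ge2$ the factor $K$ is best possible. More precisely, for fixed $m\ge2$ and $q\to\infty$, there are deterministic channels with independent side information $S_1,\ldots,S_K$ for which
\[
C(m-1)\ge K\Big(1-\frac1m\Big)\log q,\qquad C(0)\le\log q+O(\log\log q).
\]
\end{theorem}

The construction uses a hash function that extracts nearly all available information whenever its seed is sufficiently unpredictable. The following lemma is a Shannon entropy version of the usual probabilistic construction of extractors \cite{Vadhan}. It is proved in the Appendix.

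\begin{lemma}\label{lem:hash}
Let $q\ge2$, $|\mathcal X|=N\ge2$, $D=\lceil\log N\rceil$, and let $\mathcal U$ be a finite set with $|\mathcal U|\ge D$. There are functions $\pi_u:\mathcal X\to\mathbb Z_q$, $u\in\mathcal U$, with the following property. For any random pair $(X,Z)\in\mathcal X\times\mathbb Z_q$ and any independent seed $U\in\mathcal U$ with $\max_u\Pr[U=u]\le1/D$,
\[
I(X;Z)\le H(\pi_U(X)|U)+\delta_0,\qquad \delta_0=\log|\mathcal U|+\log(1+\ln N)+6.
\]
\end{lemma}

\noindent\hspace{2em}{\it Proof of Theorem \ref{th:K}:} [Upper bound on the ratio] Let $M_{-k}$ be the messages other than $M_k$. For a non-causal code, memorylessness gives
\[
nR_k\le\sum_{t=1}^nI(M_k;Y_k(t)\,|\,S,M_{-k})+n\epsilon_n.
\]
In the $t$th term, fix $M_{-k}$ and all states at times other than $t$. Every other transmitter then applies a fixed function to its current state. Transmitter $k$ applies a function indexed by $M_k$, which is independent of the current state. The resulting mutual information is achievable causally for user $k$ by Shannon strategies. Hence $R_k\le C(0)$ for each $k$.

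\smallskip
[Construction] Put $N=q^{m(K-1)}$, $D=\lceil\log N\rceil$, $Q=mD$ and $\mathcal U=[Q]^m$. Take $\pi$ from Lemma \ref{lem:hash}. The states $S_k$ are independent and uniform on $[Q]$.

Transmitter $k$ sends $x_k\in\mathbb Z_q^m$, $a_k\in[Q]^m$ and $i_k\in[m]$. Its seed $u_k$ is the vector $a_k$ with coordinate $i_k$ overwritten by $S_k$. Write $x_{-k}=(x_l)_{l\ne k}$, and let $x_k[i]$ be the $i$th coordinate of $x_k$. The outputs are
\[
Y_k=x_k[i_k]+\pi_{u_k}(x_{-k})\pmod q.
\]

[Achievability with lookahead $m-1$] In a block of $m$ slots, transmitter $k$ repeats a vector $x_k$ with $x_k[1]=0$. It lets $i_k$ run through $1,\ldots,m$, and sets $a_k$ equal to the list of its $m$ states. Every seed, and hence every interference term, is then constant over the block. Each receiver recovers $m-1$ symbols.

\smallskip
[Causal converse] Put $\delta=\delta_0+\log(m|\mathcal U|)=O(\log\log q)$ and $M^j=(M_1,\ldots,M_j)$. We claim that for $j<K$,
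\begin{equation}\label{eq:claim}
H(Y_{j+1}^n|M^j,S)\le H(Y_j^n|M^j,S)+n\delta.
\end{equation}
Fano's inequality gives $nR_j\le H(Y_j^n|M^{j-1},S)-H(Y_j^n|M^j,S)+n\epsilon_n$. Summing over $j$ and using (\ref{eq:claim}) then yields $C(0)\le\log q+(K-1)\delta$, as required.

To prove (\ref{eq:claim}), fix values of $M^{j-1}$ and of the state sequences of all users other than $j$. Put
\[
\Theta=(M_j,S_j^n),\qquad X_t=x_{-j}(t),\qquad E_t=(u_{j+1}(t),i_{j+1}(t)).
\]
The process $(X_t,E_t)$ is independent of $\Theta$. Among all sequences of maps $g_t$ into $\mathbb Z_q$, choose one that maximizes $H(Z^n)$, where $Z_t=g_t(X_t,E_t)$. For each value of $\Theta$, the output $Y_{j+1}^n$ has this form. Therefore
\[
H(Y_{j+1}^n|\Theta)\le H(Z^n)=H(Z^n|\Theta).
\]
Also, $H(Y_j^n|\Theta)=H(V^n|\Theta)$, where $V_t=\pi_{u_j(t)}(X_t)$.

Consider the $t$th term of (\ref{eq:tel}), and fix $M_j$, $S_j^{t-1}$ and $T_t$. By causality, $(X_t,E_t)$ is independent of $S_j(t),\ldots,S_j(n)$, and the seed $u_j(t)$ is a function of $S_j(t)$. One of the $m$ coordinates of this seed equals $S_j(t)$. Each seed value thus has probability at most $m/Q=1/D$, and Lemma \ref{lem:hash} applies. Since $H(Z_t|X_t)\le\log(m|\mathcal U|)$, we obtain
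\[
H(Z_t|T_t,\Theta)\le H(V_t|T_t,\Theta)+\delta.
\]
Summing over $t$ proves (\ref{eq:claim}).\hfill\QED

\medskip
The channels above were designed for the purpose. The next two sections show an unbounded multiplicative advantage when the side information is simply a random access switch, as in the examples of \cite{Jafar}.

\section{The Multiple Access Channel: Computing a Sum}
Fix $p\in(0,1)$, and put
\[
c=\ln\frac1{1-p}.
\]
Let the switches $S_k(t)$ be independent Bernoulli$(p)$ variables. User $k$ is \emph{blocked} at time $t$ if $S_k(t)=0$. Consider the channel
\[
Y=\sum_{k=1}^KS_kX_k\qquad\text{over }\F_q.
\]
The messages are independent and uniform on $\F_q^{nR}$. The single receiver knows $S$ and wants $\sum_kM_k$. Let $C_\oplus(d)$ be the supremum of achievable $R$ with lookahead $d$. Entropies in this section are to base $q$.

\begin{theorem}\label{th:sum}
For every prime power $q$ the following hold.
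\begin{itemize}
\item[(a)] $C_\oplus(\infty)=p$ for every $K$.
\item[(b)] $C_\oplus(0)=(1+o(1))\,c/\ln K$ as $K\to\infty$.
\item[(c)] For all $K\ge2$ and $d\ge0$, the capacity $C_\oplus(d)$ lies between two positive multiples of $\min\{1,(d+1)/\ln K\}$. The multiples depend only on $p$.
\end{itemize}
\end{theorem}

\proof [Achievability] Fix an $r\times\ell$ matrix $\Phi$ and divide time into frames of $\ell\le d+1$ slots. Call a frame \emph{usable} for a user if the columns of $\Phi$ at its unblocked slots span $\F_q^r$. In a usable frame, the user can send a vector $W$ supported on these slots with any prescribed value of $\Phi W$. Let $\delta$ be the probability that a frame is not usable.

Group $f$ frames into a round. In each round, user $k$ delivers $\Phi W=\xi_k$ in its first usable frame and otherwise sends zeros. The receiver applies $\Phi$ to each frame and adds the results. It obtains $\sum_k\xi_k$ unless some user had no usable frame, an event that it can see from $S$. This is an erasure channel for the sum. If all users apply the same capacity-achieving linear erasure code, then
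\begin{equation}\label{eq:ach}
C_\oplus(d)\ge\frac{r}{\ell f}\,(1-K\delta^f).
\end{equation}
For a uniformly random $\Phi$, a given set of $v$ columns fails to span with probability at most $q^{r-v}$.

For (a), take $f=1$ and $r=\lfloor(p-\varepsilon)\ell\rfloor$. Some choice of $\Phi$ has $\delta\to0$ as $\ell\to\infty$.

For (b), take $r=\ell=1$ and $\Phi=1$, so that $\delta=e^{-c}$. Let $f=\lceil(\ln K+\ln\ln K)/c\rceil$.

For (c), first suppose $\ell=d+1\ge12/p$, and take $r=\lfloor p\ell/4\rfloor$. By the Chernoff bound, some $\Phi$ has
\[
\delta\le e^{-p\ell/8}+2^{-p\ell/4}\le e^{-p\ell/16}.
\]
With $f=\lceil16\ln(2K)/(p\ell)\rceil$, the rate in (\ref{eq:ach}) is at least $p/(16f)$, which has the required order. If $d+1<12/p$, use $r=\ell=1$ and $f=\lceil\ln(2K)/c\rceil$ instead.

\smallskip
[Converse] Revealing $M_2,\ldots,M_K$ to the receiver shows that $C_\oplus(\infty)\le p$. For finite $d$ we prove that
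\begin{equation}\label{eq:main}
C_\oplus(d)\le\frac{c\,(d+1+2\alpha_0/p)}{\ln(1+\alpha_0K)}\qquad\text{for every }\alpha_0\in(0,1/2].
\end{equation}
The choice $\alpha_0=1/\ln K$ gives (b), and the choice $\alpha_0=1/2$ gives (c).

\smallskip
{\it Step 1: Interrupted transmissions.} Let $W_k=(S_k(\tau)X_k(\tau))_{\tau\le n}$ be the signal of user $k$. Let $W_k^{[t]}$ be the signal it would produce, with the same message, if its switch sequence were
\[
S_k(1),\ldots,S_k(t),0,\ldots,0.
\]
Then $W_k^{[0]}=0$ and $W_k^{[n]}=W_k$. We use three further properties.
\begin{itemize}
\item[(i)] $W_k^{[t-1]}$ depends only on $M_k$ and $S_k^{t-1}$.
\item[(ii)] If $S_k(t)=0$, then $W_k^{[t]}=W_k^{[t-1]}$.
\item[(iii)] $W_k^{[t]}$ and $W_k^{[t-1]}$ agree outside the window of slots $t-d,\ldots,t$.
\end{itemize}
For (iii), inputs before the window cannot depend on $S_k(t)$, and both signals vanish after time $t$.

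For a set $B$ of users, put $Z_B=\sum_{k\in B}W_k$ and $\sigma_B=\sum_{k\in B}M_k$. For disjoint sets $A$ and $O$, define
\[
T_t(A)=\Big(\sigma_{A\cup O},\ Z_O+\sum_{k\in A}W_k^{[t]}\Big),\qquad J_t=H(T_t(A)|S).
\]
Give the users independent uniform labels in $[0,1]$. Let $O$ consist of the users with label at least $1/2$, and $A$ of those with label below $\alpha$, where $\alpha\le1/2$. All entropies are computed for fixed $A$ and $O$, and $\E$ averages over the labels.

\smallskip
{\it Step 2: The total decrease is about $nR$.} If $A\neq\emptyset$, then $\sigma_{A\cup O}$ is uniform and independent of $(Z_O,S)$. Hence $J_0=nR+H(Z_O|S)$. Revealing the messages outside $A\cup O$ and using Fano's inequality gives $J_n\le H(Z_{A\cup O}|S)+n\epsilon_n$. If $A=\emptyset$, then $J_0=J_n$. In both cases,
\[
J_0-J_n\ge nR\,\mathbf 1\{A\ne\emptyset\}-I(M_A;Z_{A\cup O}|S)-n\epsilon_n.
\]
The interval $[1/2,1]$ contains $g=\lfloor1/(2\alpha)\rfloor$ disjoint intervals of length $\alpha$. The corresponding groups of users, together with $A$, are exchangeable within $A\cup O$. Their messages are independent, so their $g+1$ mutual informations with $Z_{A\cup O}$ add up to at most $H(Z_{A\cup O}|S)\le n$. Thus $\E\,I(M_A;Z_{A\cup O}|S)\le n/(g+1)\le2\alpha n$, and
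\begin{equation}\label{eq:total}
\E[J_0-J_n]\ge nR\big(1-(1-\alpha)^K\big)-2\alpha n-n\epsilon_n.
\end{equation}

{\it Step 3: The decrease in one step.} Fix $t$. Split $T_{t-1}(A)$ into its signal coordinates in the window, denoted $U_A$, and everything else, denoted $V_A$. Let $U'_A$ be the window part of $T_t(A)$. By (iii), the remaining part of $T_t(A)$ is again $V_A$. Hence
\[
J_{t-1}-J_t=H(U_A|V_A,S)-H(U'_A|V_A,S).
\]
Define $\rho_t(\alpha)=\E\,H(U_A|V_A,S)$, which lies in $[0,d+1]$.

Fix a realization $S=s$, and let $A'$ be the set of users in $A$ that are blocked at time $t$. Remove the users of $A\setminus A'$ by (\ref{eq:drop}), and then apply (ii). This gives
\[
H(U'_A|V_A,S=s)\ge H(U'_{A'}|V_{A'},S=s)=H(U_{A'}|V_{A'},S=s).
\]
By (i), for given $A'$ and $O$ the last entropy depends on $s$ only through $S_O^n$ and $S_{A'}^{t-1}$. These are independent of the switches $S_k(t)$, $k\in A$, that select $A'$. Moreover, $(A',O)$ has the distribution that $(A,O)$ has when $\alpha$ is replaced by $(1-p)\alpha$. The last entropy therefore averages to $\rho_t((1-p)\alpha)$, and
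\begin{equation}\label{eq:step}
\E[J_{t-1}-J_t]\le\rho_t(\alpha)-\rho_t((1-p)\alpha).
\end{equation}

{\it Step 4: Summing over network sizes.} Apply (\ref{eq:total}) and (\ref{eq:step}) with $\alpha_i=\alpha_0(1-p)^i$ for $0\le i<I$, and sum over $i$ and $t$. For each $t$, the right side of (\ref{eq:step}) telescopes to at most $d+1$. Divide by $n$, let $n\to\infty$, and then let $I\to\infty$. We obtain
\[
R\sum_{i\ge0}\big(1-e^{-K\alpha_i}\big)\le d+1+\frac{2\alpha_0}{p}.
\]
Finally, $1-e^{-y}$ is increasing and at least $y/(1+y)$. Therefore
\[
\sum_{i\ge0}\big(1-e^{-K\alpha_i}\big)\ge\frac1c\int_0^{K\alpha_0}\frac{1-e^{-y}}{y}\,dy\ge\frac{\ln(1+K\alpha_0)}{c}.
\]
This proves (\ref{eq:main}).\hfill\QED

\medskip
The causal scheme in (b) simply reserves about $\ln K/c$ slots for each symbol, and each user sends the symbol at its first opportunity. The converse shows that, to first order, no code does better.

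\section{The Interference Channel with Random Access}
Keep the switches of the previous section, and let receiver $j$ observe
\begin{equation}\label{eq:ic}
Y_j=G_jS_jX_j+\sum_{k\ne j}S_kX_k+N_j.
\end{equation}
The direct gains $G_j(t)$ are independent Bernoulli$(1/2)$ variables, independent of the switches and known only to the receivers. In this section $S$ denotes the switch sequences and $G$ the gain sequences. We treat two versions together.
\begin{itemize}
\item In the {\it finite field} version, the alphabets are $\F_q$ and $N_j=0$. We put $\bar C(d)=C(d)/\log q$.
\item In the {\it Gaussian} version, the alphabets are real, $N_j$ is white noise of unit variance, and each input has average power at most $P$. Here $\bar C(d)$ is the sum degrees of freedom. Our bounds apply to both the lower and the upper limit of $C(d)/(\frac12\log P)$ as $P\to\infty$.
\end{itemize}

\begin{theorem}\label{th:ic}
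In both versions, $\bar C(\infty)=Kp/2$ and $\bar C(1)\ge Kp^2/4$. With causal side information, as $K\to\infty$,
\[
\big(c-o(1)\big)\frac{K}{\ln K}\ \le\ \bar C(0)\ \le\ \Big(2\ln\big(1+(1-p)^{-1/2}\big)+o(1)\Big)\frac{K}{\ln K}.
\]
\end{theorem}

Each user would achieve $p/2$ if it were alone. Thus interference costs nothing with non-causal side information, while the rate per user tends to zero with causal side information. The ratio of the two constants in the causal bounds tends to one as $p\to1$.

\medskip
\proof [Achievability] Each scheme works in blocks of $\ell$ slots. A transmitter sends a state-dependent linear image of an input vector, and its receiver applies a fixed linear map to the block. If the states show that the interference has cancelled, the receiver holds a known linear function of the input vector, plus noise in the Gaussian version. Otherwise it discards the block, and we count the rank of this function as zero. Across blocks this is a memoryless single user channel with state known to the receiver. Uniform or Gaussian inputs achieve the normalized rate $\E[\mathrm{rank}]/\ell$.

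{\it Non-causal.} Let $\Phi$ be an $r\times\ell$ matrix with $r=\lceil(p/2+\varepsilon)\ell\rceil$. Each user sends a vector $W\in\ker\Phi$ supported on its set $\mathcal T$ of unblocked slots. These vectors form a space of dimension at least $|\mathcal T|-r$. Applying $\Phi$ at a receiver cancels all interference.

Split $\mathcal T$ into $\mathcal T_0$ and $\mathcal T_1$ according to the direct gain. The receiver is left with $\Phi W_{\mathcal T_1}=-\Phi W_{\mathcal T_0}$. This determines $W$ if each of $\mathcal T_0$ and $\mathcal T_1$ indexes linearly independent columns. Both sets have about $p\ell/2$ elements. The condition therefore holds with probability tending to one, for a Vandermonde matrix over the reals and for a random matrix over $\F_q$. Each user achieves $p/2-\varepsilon$ as $\ell\to\infty$. The single user bound shows that $p/2$ is optimal.

{\it Lookahead one.} In a pair of slots, a user sends $(\xi,-\xi)$ if both slots are unblocked and is otherwise silent. The receiver adds the two outputs. The rank is one with probability $p^2/2$, which gives $p^2/4$ per slot.

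{\it Causal.} A block has $\ell_1=\lceil\sqrt{\ln K}\rceil$ data slots, followed by $\ell_2=\lceil(\ln K+\ln\ln K)/c\rceil$ further slots. A user sends fresh symbols $\xi_t$ in its unblocked data slots. In its first unblocked slot $\tau$ after the data slots, it sends minus their sum. With probability at least $1-1/\ln K$, every user finds such a slot. Receiver $j$ then adds all its outputs and obtains
\[
\sum_{t\le\ell_1}S_j(t)\big(G_j(t)-G_j(\tau)\big)\xi_t.
\]
This form is nonzero with probability $1-(1-p/2)^{\ell_1}\to1$. The rate per user is $(1-o(1))/(\ell_1+\ell_2)=(c-o(1))/\ln K$.

\smallskip
[Causal converse] Let $N$ be a fresh copy of the noise sequence, and put $Z_B=\sum_{k\in B}S_kX_k+N$. In the Gaussian version, $H$ denotes differential entropy minus that of the noise in the same coordinates. Put $L=\log q$ or $L=\frac12\log(1+KP)$, according to the version. For disjoint sets $B$ and $O$, define
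\[
F(B)=H(Z_B^n|S),\qquad \psi_t(B,O)=H\big(Z_B(t)\,|\,Z_{B\cup O}^{t-1},S\big).
\]
Then $\psi_t\ge0$ and $F(B)=\sum_t\psi_t(B,\emptyset)$. Also $\sum_t\psi_t(B,O)\le nL$. In the Gaussian version this follows from the power constraint, because the users are independent given $S$.

\smallskip
{\it Step 1: One user.} Let $j\notin B\cup O$, and write $Bj$ for $B\cup\{j\}$. Reveal to receiver $j$ all messages outside $Bj$. Let $\tilde Y$ be its output after the corresponding signals are subtracted. Fano's inequality gives
\[
nR_j\le H(\tilde Y^n|S,G)-F(B)+n\epsilon_n.
\]
Put $V=Z_{Bj\cup O}$. Given $(S,G)$, the sequences $\tilde Y^n$ and $V^n$ are conditionally independent given $M_{Bj}$. Hence
\[
H(\tilde Y^n|S,G)\le\sum_tH(\tilde Y(t)|V^{t-1},S,G)+I(M_{Bj};V^n|S).
\]
The last term equals $F(Bj\cup O)-F(O)$. Averaging the $t$th summand over $G_j(t)$, we obtain
\begin{equation}\label{eq:one}
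nR_j\le\frac12\sum_t\big[\psi_t(Bj,O)+\psi_t(B,Oj)\big]+F(Bj\cup O)-F(O)-F(B)+n\epsilon_n.
\end{equation}

{\it Step 2: Random sets.} Suppose each user independently joins $B$ with probability $\alpha$, joins $O$ with probability $\beta$, and otherwise joins a third class. Under this distribution, define
\[
\varphi(\alpha)=\E F(B),\qquad\Psi(\alpha,\beta)=\E\sum_t\psi_t(B,O).
\]
Let $\beta\le\alpha\le1/4$. In (\ref{eq:one}), choose $j$ uniformly and classify the other users in this way.

If $j$ is then added to a specified class, the resulting partition has a density with respect to the distribution just defined. This density is the size of that class divided by its mean. By the variance of the binomial distribution, the total variation distance is at most $1/(2\sqrt{K\beta})$. Each of the sums and entropies in (\ref{eq:one}) lies in $[0,nL]$, and their coefficients have total absolute value 4. With $\bar R=\frac1K\sum_jR_j$, it follows that
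\begin{equation}\label{eq:avg}
n\bar R\le\Psi(\alpha,\beta)+\varphi(\alpha+\beta)-\varphi(\beta)-\varphi(\alpha)+\frac{2nL}{\sqrt{K\beta}}+n\epsilon_n.
\end{equation}

{\it Step 3: Blocked users.} Put $\eta=1-p$. We claim that if $\alpha+\beta/\eta\le1$, then
\begin{equation}\label{eq:mask}
\Psi(\alpha,\beta)\le\varphi(\alpha+\beta/\eta).
\end{equation}
Choose disjoint random sets $B$ and $A$ with membership probabilities $\alpha$ and $\beta/\eta$. Fix $t$ and $S=s$, and let $O$ be the set of users in $A$ that are blocked at time $t$. They contribute nothing in that slot. Removing the users of $A\setminus O$ by (\ref{eq:drop}) gives
\[
H\big(Z_{B\cup A}(t)\,|\,Z_{B\cup A}^{t-1},S=s\big)\ge H\big(Z_B(t)\,|\,Z_{B\cup O}^{t-1},S=s\big).
\]
By causality, for given $B$ and $O$ the right side depends on $s$ only through $S_B^t$ and $S_O^{t-1}$. These are independent of the switches that select $O$. Each user belongs to $O$ with probability $\beta$. Averaging and summing over $t$ proves (\ref{eq:mask}).

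\smallskip
{\it Step 4: Summing over network sizes.} Put $\lambda=1+\eta^{-1/2}$, $\alpha_i=\lambda^{-i}/2$ and $\beta_i=\sqrt\eta\,\alpha_i$. Then
\[
\alpha_i+\beta_i/\eta=\alpha_{i-1},\qquad\alpha_i+\beta_i=\beta_{i-1}.
\]
For $i\ge1$, inequalities (\ref{eq:avg}) and (\ref{eq:mask}) give
\[
n\bar R\le\big[\varphi(\alpha_{i-1})-\varphi(\alpha_i)\big]+\big[\varphi(\beta_{i-1})-\varphi(\beta_i)\big]+\frac{2nL}{\sqrt{K\beta_i}}+n\epsilon_n.
\]
Sum over $1\le i\le I$, where $I$ is the largest index with $K\beta_I\ge\ln K$. Then $I=(1+o(1))\ln K/\ln\lambda$. Each bracket telescopes to at most $nL$, and the third terms sum to $O(nL/\sqrt{\ln K})$. Letting $n\to\infty$ yields
\[
\bar R\le(2+o(1))\,\frac{L\ln\lambda}{\ln K},
\]
where the $o(1)$ term depends only on $K$ and $p$. For fixed $K$, the ratio $L/(\frac12\log P)$ tends to one as $P\to\infty$. This proves the upper bound in both versions.\hfill\QED

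\section{Conclusion}
Informing the receivers makes future side information redundant on all single-hop networks exactly when the transmitters share the same side information. In every other case the future can be worth an unbounded number of bits. Its largest multiplicative value on a $K$-user interference channel is $K$.

In the random access models, the future is worth a factor of order $\log K$. The amount of notice needed depends on the task. A user who is sending its own message can skip a bad block, so one symbol of lookahead already restores linear growth of the sum rate. A user who is contributing to a sum cannot skip its contribution, and a lookahead of order $\log K$ is needed.

We have not determined the exact constants in Theorem \ref{th:sum}(c) or in the causal part of Theorem \ref{th:ic}. Our Gaussian result concerns degrees of freedom for the particular gains in (\ref{eq:ic}). The corresponding scaling law at fixed signal-to-noise ratio remains open.

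\appendix
\section{Proof of Lemma \ref{lem:hash}}
Choose all values $\pi_u(x)$ independently and uniformly. For $A\subseteq\mathcal X$ of size $a\le q$, let $X_A$ be uniform on $A$, and put
\[
\Delta_u(A)=\log a-H(\pi_u(X_A)).
\]
The entropy here is that of the type of $a$ independent uniform symbols. A type class of entropy $h$ contains at most $2^{ah}$ sequences, and there are $\binom{a+q-1}{a}\le(2eq/a)^a$ types. Hence
\[
\E\,2^{a\Delta_u(A)}\le a^aq^{-a}(2eq/a)^a=(2e)^a.
\]
Put $\kappa=\log|\mathcal U|+6$. For a set $\mathcal D$ of $D$ seeds, independence and Markov's inequality give
\[
\Pr\Big[\frac1D\sum_{u\in\mathcal D}\Delta_u(A)>\kappa\Big]\le(2e\,2^{-\kappa})^{aD}.
\]
There are at most $N^a|\mathcal U|^D\le(2|\mathcal U|)^{aD}$ pairs $(A,\mathcal D)$ with $|A|=a$. Since $\sum_{a\ge1}(e/16)^{aD}<1$, some $\pi$ avoids all these events. Fix such a $\pi$.

A distribution with all probabilities at most $1/D$ is a mixture of uniform distributions on sets of size $D$. Likewise, the uniform distribution on a set larger than $q$ is a mixture of uniform distributions on its subsets of size $q$. By concavity of entropy, every nonempty $A$ and every admissible seed $U$ satisfy
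\begin{equation}\label{eq:flat}
H(\pi_U(X_A)|U)\ge\min\{\log|A|,\log q\}-\kappa.
\end{equation}

Now number the elements of $\mathcal X$ so that the probabilities of $X$ satisfy $p_1\ge\cdots\ge p_N$, and set $p_{N+1}=0$. Introduce $\Lambda$ with $\Pr[\Lambda=i]=i(p_i-p_{i+1})$, such that $X$ is uniform on $[i]$ given $\Lambda=i$. Take $\Lambda-X-Z$ to be a Markov chain, independent of $U$. Since $\Lambda\ge X$,
\[
I(X;\Lambda)=H(X)-\E\log\Lambda\le\E\log\frac{1}{Xp_X}\le\log\sum_{i=1}^N\frac1i\le\log(1+\ln N),
\]
where the second inequality is Jensen's. Finally,
\begin{align*}
I(X;Z)&=I(\Lambda;Z)+I(X;Z|\Lambda)\\
&\le\log(1+\ln N)+\E\min\{\log\Lambda,\log q\}\\
&\le\log(1+\ln N)+\kappa+H(\pi_U(X)|U,\Lambda),
\end{align*}
by (\ref{eq:flat}). Removing the conditioning on $\Lambda$ completes the proof.\hfill\QED

\begin{thebibliography}{99}
\bibitem{Shannon} C.~E. Shannon, ``Channels with side information at the transmitter,'' {\em IBM J. Res. Develop.}, vol.~2, 1958.

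\bibitem{GP} S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random parameters,'' {\em Probl. Control Inform. Theory}, vol.~9, 1980.

\bibitem{KT} A.~V. Kuznetsov and B.~S. Tsybakov, ``Coding in a memory with defective cells,'' {\em Probl. Peredachi Inform.}, vol.~10, 1974.

\bibitem{Jafar} S.~A. Jafar, ``Capacity with causal and non-causal side information: A unified view,'' {\em IEEE Trans. Inform. Theory}, vol.~52, 2006; arXiv:cs/0511001.

\bibitem{CY} G.~Como and S.~Y\"uksel, ``On the capacity of memoryless finite-state multiple-access channels with asymmetric state information at the encoders,'' {\em IEEE Trans. Inform. Theory}, vol.~57, 2011.

\bibitem{LNW} A.~Lapidoth, B.~Ni, and L.~Wang, ``The equivalence of causal and noncausal state information on bipartite networks with state-cognizant receivers,'' arXiv:2604.25504, 2026.

\bibitem{KM} J.~K\"orner and K.~Marton, ``How to encode the modulo-two sum of binary sources,'' {\em IEEE Trans. Inform. Theory}, vol.~25, 1979.

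\bibitem{NG} B.~Nazer and M.~Gastpar, ``Computation over multiple-access channels,'' {\em IEEE Trans. Inform. Theory}, vol.~53, 2007.

\bibitem{KHN} A.~Khisti, B.~Hern, and K.~Narayanan, ``On modulo-sum computation over an erasure multiple access channel,'' arXiv:1206.3138, 2012.

\bibitem{JWG} S.-W. Jeon, C.-Y. Wang, and M.~Gastpar, ``Computation over Gaussian networks with orthogonal components,'' arXiv:1310.7112, 2013.

\bibitem{JJ} S.-W. Jeon and B.~C. Jung, ``Opportunistic function computation for wireless sensor networks,'' {\em IEEE Trans. Wireless Commun.}, vol.~15, 2016.

\bibitem{BIA} S.~A. Jafar, ``Blind interference alignment,'' {\em IEEE J. Sel. Topics Signal Process.}, vol.~6, 2012.

\bibitem{NGJV} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' {\em IEEE Trans. Inform. Theory}, vol.~58, 2012.

\bibitem{EK} A.~El Gamal and Y.-H. Kim, {\em Network Information Theory}. Cambridge University Press, 2011.

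\bibitem{Vadhan} S.~P. Vadhan, ``Pseudorandomness,'' {\em Found. Trends Theor. Comput. Sci.}, vol.~7, 2012.
\end{thebibliography}
\end{document}
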